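\documentclass[aip,jmp,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\ep}{\epsilon}
\newcommand{\pd}{\partial}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\mc}{\mathcal}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Variational nonlinear WKB in the Eulerian frame beyond all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlinear WKB method first extends a field equation by a phase variable and then reduces the extended system to a slow manifold. Burby and Ruiz proved that the first step is variational for barotropic Euler-Poincar\'e fluids in the Eulerian frame. We prove that both steps are variational, and that the reduced principle describes exact solutions. The result applies to nondegenerate periodic waves of any amplitude, in any dimension, for any analytic Lagrangian in their class. Every analytic solution of the leading-order modulation equations continues to a formal critical point of an all-orders reduced action. On a spacetime region independent of the scale ratio $\ep$, a truncation of this series lies within $O(e^{-c/\ep})$ of an exact critical point of the Burby-Ruiz action. No stability, hyperbolicity, or integrability is assumed, and the argument covers general first-order field theories. Along these solutions the $S^1$-family of circulation invariants collapses to a single invariant, up to exponentially small terms. As an example, we justify Whitham's equations for the initial value problem of a capillary fluid with vorticity.
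\end{abstract}

\maketitle

\section{Introduction}

Many solutions of nonlinear partial differential equations resemble a periodic traveling wave near each point, with parameters that drift over many wavelengths. The nonlinear WKB method\cite{Whitham,Luke} represents such a solution as
\begin{equation}
\varphi(x)=\tilde\varphi(x,S(x)/\ep),
\end{equation}
where $\tilde\varphi(x,\theta)$ has period $2\pi$ in $\theta$ and $\ep\ll1$ is the ratio of scales. Burby and Ruiz\cite{BR} divide the method into two steps. \emph{Extension} treats $\theta$ as an independent variable and gives a system for $(\tilde\varphi,S)$. \emph{Reduction} expresses the profile in terms of a few slow fields and gives modulation equations for those fields.

The main theorem of Ref.\,\onlinecite{BR} (Theorem 3 there) says that the extension of the local barotropic Euler-Poincar\'e (LBEP) fluid equations\cite{HMR} is variational in the Eulerian frame. Extension alone, however, does not single out waves. In the variable $\vartheta=\theta-S/\ep$ the extended system is a circle of uncoupled copies of the original one, and $S$ is arbitrary. Nothing guarantees that the extended action has critical points that oscillate in $\theta$ and are slowly modulated in $x$. Burby and Ruiz show that a slow manifold inherits a variational principle when it exists, and they construct one formally for small-amplitude isothermal sound waves. Here we study the reduction step for the LBEP class at finite amplitude, and we ask whether it describes true solutions.

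The obstacle is visible in the Euler-Korteweg equations for a capillary fluid,
\begin{equation}\label{EK}
\begin{gathered}
\pd_t\rho+\nabla\cdot(\rho\bm u)=0,\\
\pd_t\bm u+\bm u\cdot\nabla\bm u+\nabla\left(e_\rho-\ep^2\kappa\Delta\rho-\tfrac12\ep^2\kappa_\rho|\nabla\rho|^2\right)=0,
\end{gathered}
\end{equation}
where $e(\rho)$ is the internal energy density and $\kappa(\rho)>0$ is the capillarity. A finite-amplitude wave has gradients of size $1/\ep$, so energy estimates allow errors to grow like $e^{Ct/\ep}$. For an unstable wave such growth is real. Without information about stability, no finite number of terms in a WKB expansion controls the solution for times of order one.

A good deal is known at the formal level. Whitham\cite{Whitham} found the leading-order reduced principle and introduced pseudo-phases to handle potentials. Maltsev\cite{Maltsev} constructed averaged Lagrangians to all formal orders in one space dimension. The one-dimensional modulation equations of \eqref{EK} and their Hamiltonian structure are studied in Refs.\,\onlinecite{GS,BNR,BMR}. Rigorous results for conservative, nonintegrable equations are fewer. Some relate the modulation equations to the spectrum of a single wave.\cite{JZ,BNR} Nonlinear error estimates are available for Schr\"odinger and complex Klein-Gordon equations,\cite{Gerard,DS,BKS,BKZ,HLS} where a phase symmetry turns the wave into a constant state. The closest precedent for a truly anharmonic profile is Lebeau's analytic construction of large oscillations for a semilinear wave equation.\cite{Lebeau} Bridges, Kostianko, and Zelik\cite{BKZ} name validity for an abstract Lagrangian as their motivating goal, and describe it as intractable at the time.

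We will prove that, near any nondegenerate periodic wave of an analytic LBEP fluid, the reduction is variational to all orders and is realized by exact critical points of the extended action with error $O(e^{-c/\ep})$. This is Theorem \ref{thm:main}. We obtain it from a local validity theorem for abstract analytic Lagrangians, which appears to be new. The plan of defeating the growth $e^{Ct/\ep}$ with an exponentially small residual is taken from G\'erard\cite{Gerard} and Lebeau.\cite{Lebeau} Our contribution is to carry it out using only the variational structure and the nondegeneracy of the wave.

Section \ref{sec:red} constructs the reduced action of a first-order field theory, and Section \ref{sec:exact} produces exact solutions from its formal critical points. Section \ref{sec:fluid} applies both results to fluids. Section \ref{sec:circ} shows that the circulation invariants of Ref.\,\onlinecite{BR} agree with one another beyond all orders. Section \ref{sec:EK} treats the initial value problem for \eqref{EK}, and Section \ref{sec:disc} discusses the scope of the results.

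Throughout, $x=(t,\bm x)$ with $\bm x\in\mathbb R^d$. Greek indices run from $0$ to $d$, Latin indices run from $1$ to $d$, and repeated indices are summed. A prime on a profile denotes $\pd_\theta$, and $\av{\cdot}$ is the $\theta$-average. ``Analytic'' means real analytic, and ``formal'' refers to power series in $\ep$. Actions are varied with compact support in $x$. The positive constants $c,C$ may change from line to line, but never depend on $\ep$.

\section{A reduction theorem for Whitham averaging\label{sec:red}}

This section carries out the reduction step in formal power series. The ideas are those of Whitham\cite{Whitham} and Maltsev.\cite{Maltsev} We arrange them in a canonical form suited to the estimates of Section \ref{sec:exact}.

\begin{definition}
A \emph{field theory with potentials} has a vector-valued field $\varphi=(q,\phi/\ep)$, with $\phi\in\mathbb R^m$ and $m\ge0$, and the action $\int L(\varphi,\ep\pd\varphi)\,dx$. The function $L(\varphi,V)$ is analytic on an open set and does not depend on the last $m$ components of $\varphi$.
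\end{definition}

Set $D_\mu=\ep\pd_\mu+\pd_\mu S\,\pd_\theta$. The extended action and the extended equations are
\begin{equation}\label{ext}
\tilde A(\tilde\varphi,S)=\int\av{L(\tilde\varphi,D\tilde\varphi)}dx,\qquad E\equiv L_\varphi-D_\mu L_{V_\mu}=0 .
\end{equation}
By Theorem 1 of Ref.\,\onlinecite{BR}, $(\tilde\varphi,S)$ is a critical point of $\tilde A$ if and only if $E=0$. We write
\begin{equation}
\tilde\varphi=(0,\bar\phi(x)/\ep)+w,\qquad w=(\tilde q,\hat\phi),\qquad \langle\hat\phi\rangle=0,
\end{equation}
and collect the phase and the mean potentials in $\Psi=(S,\bar\phi)$. The integrand of $\tilde A$ is then $\Lambda(\pd\Psi,w,\ep\pd w)$, where
\begin{equation}
\Lambda(P,w,\dot w)=\av{L\big(w,\,(0,\beta_\mu)+k_\mu w'+\dot w_\mu\big)},\qquad P_\mu=(k_\mu,\beta_\mu).
\end{equation}
We put $k=(\omega,\bm k)$, $\Omega=P_0$, and $K=(P_1,\dots,P_d)$.

The expression $E$ makes sense for any $P(x)$, gradient or not, if $D_\mu$ is read as $\ep\pd_\mu+k_\mu\pd_\theta$. It obeys the identities
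\begin{equation}\label{noether}
\av{E_\phi}=-\ep\,\pd_\mu\Lambda_{\beta_\mu},\qquad \av{E\cdot w'}=-\ep\,\pd_\mu\Lambda_{k_\mu},
\end{equation}
where $E_\phi$ denotes the last $m$ components. The first is immediate. The second follows from $\Lambda_{k_\mu}=\av{L_{V_\mu}\cdot w'}$ and $\av{\pd_\theta L}=0$ after an integration by parts in $\theta$.

Our slow variables will be $z=(K,\Pi)$, where $\Pi\in\mathbb R^{1+m}$ is the momentum conjugate to $\Psi$. Our fast variables will be $y=(\Omega,w)$.

\begin{definition}\label{def:wave}
A \emph{wave} with parameters $z$ is a smooth critical point $y$, with $w'\not\equiv0$, of
\begin{equation}
\mc R_z(\Omega,w)=\Lambda(\Omega,K,w,0)-\Pi\cdot\Omega,\qquad\langle\hat\phi\rangle=0 .
\end{equation}
The wave is \emph{nondegenerate} if
\begin{itemize}
\item[(a)] the matrix $\mathsf M(\theta)=k_\mu k_\nu L_{V_\mu V_\nu}$ is invertible for every $\theta$, and
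\item[(b)] the null space of the second variation of $\mc R_z$ is spanned by $(0,w')$.
\end{itemize}
\end{definition}

Waves are the periodic traveling waves of the theory. Condition (a) says that the wave fronts are noncharacteristic. Condition (b) will ensure that $z$ parameterizes the nearby waves up to translation.

\begin{definition}
A \emph{wave family} consists of an open set $Z$, a vector-valued trigonometric polynomial $g$ of zero mean, and nondegenerate waves $y^\circ(z)=(\Omega^\circ,w^\circ)$ with parameters $z\in Z$, jointly analytic in $(z,\theta)$, such that
\begin{equation}\label{gauge}
\av{g\cdot w^\circ}=0,\qquad \av{g\cdot \pd_\theta w^{\circ}}\ne0 .
\end{equation}
The \emph{slice} is the space of profiles with $\langle\hat\phi\rangle=0$ and $\av{g\cdot w}=0$. We denote the $L^2$-orthogonal projection onto it by $\mathbb P$.
\end{definition}

The slice fixes the gauge freedom $(w(\theta),S)\mapsto(w(\theta-\psi),S+\ep\psi)$ of the ansatz.

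Let $B^n$ be the space of periodic holomorphic functions on $|\operatorname{Im}\theta|<b$ with bounded derivatives up to order $n$. Set $X=\mathbb C^{1+m}\times\mathbb PB^2$ and $Y=\mathbb C^{1+m}\times\mathbb PB^0$. A \emph{local expression} in a Banach-space-valued field $f(x)$ is a quantity $\mathsf G(f,\ep\pd f,\dots,(\ep\pd)^\ell f)$, where $\mathsf G$ is holomorphic with values in a Banach space. The \emph{fast equations} are
\begin{equation}\label{fast}
\mc F[z,y]\equiv(\Lambda_\Omega-\Pi,\ \mathbb PE)=0 .
\end{equation}

\begin{lemma}\label{lem:inv}
Each nondegenerate wave admits a $g$ satisfying \eqref{gauge}, and for any such $g$ it belongs to a wave family. Given a wave family and a compact subset of $Z$, the following hold on that subset when $b$ is small. Near the points $(z,y^\circ(z))$ with vanishing derivative arguments, $\mc F$ is a $Y$-valued local expression in $z$ and $y\in X$. At those points $\pd_y\mc F:X\to Y$ is an isomorphism.
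\end{lemma}

\begin{proof}
By (a), the profile solves an analytic ordinary differential equation in normal form, so it is analytic. Any nonzero Fourier truncation of $w'$ serves as $g$. For small $b$, the arguments of $L$ stay in a compact subset of a complex domain of $L$, and $\mathsf M^{-1}$ is bounded on the strip. Thus $\mc F$ is a local expression.

The operator $\pd_y\mc F$ represents the second variation of $\mc R_z$ restricted to the slice. It is injective by (b), because the slice is a complement to the null direction $(0,w')$. With $H^2$ and $L^2$ in place of $B^2$ and $B^0$, it is a compression of $-\mathsf M\pd_\theta^2$ up to lower-order and finite-rank terms. It is therefore Fredholm of index zero, and so bijective. If the right-hand side lies in $Y$, the solution satisfies a linear differential equation in normal form whose coefficients and source are bounded and holomorphic on the strip. Hence the solution lies in $X$.

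The implicit function theorem now solves \eqref{fast} at $\ep=0$ for nearby $z$. By \eqref{noether} and \eqref{gauge}, $\mathbb PE=0$ implies $E=0$ there, so the solutions are waves. They are nondegenerate because $\mathsf M$ and $\pd_y\mc F$ remain invertible.
\end{proof}

\begin{theorem}[Variational reduction]\label{thm:red}
Fix a wave family. For each smooth $Z$-valued field $z(x)$, Eq.\,\eqref{fast} has a unique formal solution $y^\star[z]=y^\circ(z)+\sum_{n\ge1}\ep^ny^\star_n[z]$ with profile in the slice. Each $y_n^\star$ is a polynomial in the derivatives of $z$ with coefficients analytic in $z$. Define
\begin{equation}\label{redaction}
\bar{\mc H}[z]=\Pi\cdot\Omega^\star-\Lambda(\Omega^\star,K,w^\star,\ep\pd w^\star),\qquad
\bar A=\int\big(\Pi\cdot\pd_t\Psi-\bar{\mc H}[\nabla\Psi,\Pi]\big)\,dx .
\end{equation}
The Euler-Lagrange equations of $\bar A$ are
\begin{equation}\label{slow}
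\pd_t\Psi=\Omega^\star,\qquad \pd_t\Pi+\pd_j\Lambda_{K_j}=0,
\end{equation}
with $\Lambda_{K_j}$ evaluated at $y^\star$. The map $(\Psi,\Pi)\mapsto(\Psi,w^\star)$ is a bijection from the formal critical points of $\bar A$ onto those formal solutions of $E=0$ whose profile lies in the slice and whose leading term lies in the wave family.
\end{theorem}

\begin{proof}
At order $\ep^n$, Eq.\,\eqref{fast} equates $\pd_y\mc F\,y_n^\star$ with a polynomial in the derivatives of $z$ and in the earlier coefficients and their derivatives. Lemma \ref{lem:inv} gives the first two claims by induction. Next,
\[
\delta\!\int\!\bar{\mc H}\,dx=\int\Big(\Omega^\star\cdot\delta\Pi-\Lambda_{K_j}\cdot\delta K_j+(\Pi-\Lambda_\Omega)\cdot\delta\Omega^\star-\av{E\cdot\delta w^\star}\Big)dx .
\]
The last two terms vanish by \eqref{fast}, since $\delta w^\star$ lies in the slice. This proves \eqref{slow}.

Suppose \eqref{slow} holds. Then $P=\pd\Psi$ and $\pd_\mu\Lambda_{P_\mu}=0$. Since $\mathbb PE=0$, we have $E=\lambda_1g+(0,\lambda_2)$ with $\lambda_1,\lambda_2$ independent of $\theta$. The identities \eqref{noether} give $\lambda_2=0$ and $\lambda_1\av{g\cdot w'}=0$. Hence $E=0$ by \eqref{gauge}.

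Conversely, given a formal solution of the stated kind, set $\Pi=\Lambda_\Omega$. Then \eqref{fast} holds, so $(\pd_t\Psi,w)=y^\star$ by uniqueness. The second equation in \eqref{slow} follows from \eqref{noether}.
\end{proof}

At leading order, Eqs.\,\eqref{slow} are \emph{Whitham's equations} in canonical form,
\begin{equation}\label{whitham}
\pd_t\Psi=\frac{\pd\bar{\mc H}_0}{\pd\Pi},\qquad \pd_t\Pi=\pd_j\frac{\pd\bar{\mc H}_0}{\pd K_j},\qquad \bar{\mc H}_0(z)=-\mc R_z(y^\circ(z)).
\end{equation}

Nondegenerate waves are plentiful. The following variant of Lyapunov's center theorem attaches them to every simple, nonresonant linear wave with noncharacteristic fronts.

\begin{proposition}\label{prop:small}
Let $w_*=(q_*,0)$ and $P_*$ be a constant state with $L_q=0$ that satisfies (a). Let $Q_\omega$ be the quadratic Taylor term of $\Lambda(P,w,0)$ in $(\beta_0,w)$ about this state, with $K=K_*$ and with $\omega$ as a parameter. Suppose that the null space of $Q_{\omega_*}$ is spanned by $U_*=(0,f_*)$ and $U_*'$, where $f_*$ is a first harmonic, and that $\iota=\pd_\omega Q_{\omega_*}(U_*)\ne0$. Then for small $\delta\neq0$ there is a nondegenerate wave with $w=w_*+\delta f_*+O(\delta^2)$.
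\end{proposition}

\begin{proof}
Take $\Pi=(\delta^2\iota,\Lambda_{\beta_0}|_*)$ and $(\beta_0,w)=(\beta_{0*},w_*)+\delta U$. Then
\[
\mc R_z=\text{const}+\delta^2\big[Q_\omega(U)-\iota\omega+O(\delta)\big],
\]
and the bracket is analytic in $\delta$. At $\delta=0$ it is critical at $(\omega_*,U_*)$. In terms of the associated bilinear forms, a null vector $(\dot\omega,\dot U)$ of its second variation satisfies
\[
Q(\dot U,\cdot)+\dot\omega\,\pd_\omega Q(U_*,\cdot)=0,\qquad \pd_\omega Q(U_*,\dot U)=0 .
\]
Testing the first equation on $U_*$ gives $\dot\omega=0$, so $\dot U$ is a combination of $U_*$ and $U_*'$. Translation invariance gives $\pd_\omega Q(U_*,U_*')=0$, so the second equation removes $U_*$. The implicit function theorem now applies to the bracket as in Lemma \ref{lem:inv}.
\end{proof}

\section{Exact solutions near the slow manifold\label{sec:exact}}

The series of Theorem \ref{thm:red} cannot be expected to converge. In this section we show that its solutions with analytic data grow at most like $n!$, so that a truncation leaves an exponentially small residual. We then remove the residual by solving the field equations across the wave fronts.

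We begin with a norm in the spirit of the formal norms of Boutet de Monvel and Kr\'ee.\cite{BK}

\begin{definition}
For a complex Banach space $B$, let $\mc A(B)$ be the Banach space of series $f=\sum f_{n,\alpha}\ep^nx^\alpha$, with $f_{n,\alpha}\in B$, such that
\[
\|f\|=\sum_{n,\alpha}\frac{\alpha!}{(n+|\alpha|)!}\,|f_{n,\alpha}|<\infty .
\]
\end{definition}

\begin{lemma}\label{lem:alg}
(i) A holomorphic map defined near a point of $B$ induces, by substitution, a holomorphic map defined near the corresponding constant in $\mc A(B)$.
(ii) The operators $\ep\pd_\mu$ and $\pd_t^{-1}\pd_j$, where $\pd_t^{-1}=\int_0^t$, have norm at most $1$.
(iii) The coefficient $f_n(x)$ of $\ep^n$ is holomorphic for $\sum_\mu|x^\mu|<1/2$, and there $|f_n|\le2^{n+1}n!\,\|f\|$.
\end{lemma}

\begin{proof}
If $N\ge|\alpha|$ and $\tilde N\ge|\tilde\alpha|$, Vandermonde's identity gives $\binom{\alpha+\tilde\alpha}{\alpha}\le\binom{N+\tilde N}{N}$. The weights are therefore submultiplicative, and bounded multilinear maps extend to $\mc A$ with the same norm. Summing Taylor series proves (i). Each operator in (ii) sends a monomial to zero or to a monomial of the same norm. Part (iii) follows from
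\[
\sum_\alpha\frac{(n+|\alpha|)!}{\alpha!}|x^\alpha|=n!\,\Big(1-\sum_\mu|x^\mu|\Big)^{-n-1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:gevrey}
Let $\Sigma$ be a compact subset of $\mathbb R^d$ or of a flat torus. Let $z_{\rm in}=(\nabla\Psi_{\rm in},\Pi_{\rm in})$ be analytic near $\Sigma$ with values in $Z$. Then \eqref{slow} has a unique formal solution with analytic coefficients and these data at $t=0$. The coefficients of $z$ and of $y=y^\star[z]$ are holomorphic on a common complex neighborhood $\mc O$ of $\{0\}\times\Sigma$, where
\begin{equation}\label{gevrey}
|z_n|+\|y_n\|_X\le C_0^{n+1}n!\,.
\end{equation}
\end{proposition}

\begin{proof}
With $\Psi=\Psi_{\rm in}+\pd_t^{-1}\Omega$, the problem is equivalent to
\begin{equation}\label{system}
z=z_{\rm in}+\pd_t^{-1}\pd_j\mc G^j[z,y],\qquad \mc F[z,y]=0,
\end{equation}
with $y_0=y^\circ(z_0)$. Here $\mc G^j=\big((\delta^j_i\Omega)_i,-\Lambda_{K_j}\big)$ is a local expression.

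Fix $\bm x_*\in\Sigma$, put $z_*=z_{\rm in}(\bm x_*)$, and substitute
\[
(\ep,t,\bm x)\mapsto(\lambda^3\ep,\ \lambda^2t,\ \bm x_*+\lambda\bm x).
\]
The operators $\ep\pd_t$, $\ep\pd_j$, and $\pd_t^{-1}\pd_j$ acquire the factors $\lambda$, $\lambda^2$, and $\lambda$. By Lemma \ref{lem:alg}, the system becomes a holomorphic equation for $\lambda\in\mathbb C$ and $(z,y)\in\mc A$. At $\lambda=0$ it has the constant solution $(z_*,y^\circ(z_*))$. Its linearization in $(z,y)$ there is triangular. The diagonal entries are the identity and $\pd_y\mc F$, acting on each coefficient, so it is invertible by Lemma \ref{lem:inv}. The implicit function theorem gives a solution for some $\lambda>0$.

Undoing the substitution and using Lemma \ref{lem:alg}(iii), we obtain \eqref{gevrey} on a polydisc about $(0,\bm x_*)$. Local uniqueness for \eqref{fast} at $\ep=0$ gives $y_0=y^\circ(z_0)$ on a smaller polydisc.

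For uniqueness, assign the degrees $3,2,1$ to $\ep,t,\bm x-\bm x_*$. The three operators above raise the degree. Suppose two solutions agree below some positive degree. The first equation of \eqref{system} shows that their $z$-components agree in that degree, and the second then shows the same for $y$. Thus the local solutions are real and agree on overlaps. Compactness of $\Sigma$ completes the proof.
\end{proof}

Set $\gamma=1/(2eC_0)$. For a formal series $f$ we write $f^\ep=\sum_{n\le\gamma/\ep}\ep^nf_n$.

\begin{lemma}\label{lem:trunc}
Let $f=(z,y)$ satisfy \eqref{gevrey}. Then $f^\ep=f_0+O(\ep)$ on $\mc O$. Let $\mc O_1\subset\mc O$ be compact, and consider a local expression that is defined near $\{(f_0(x),0,\dots,0):x\in\mc O_1\}$. If it vanishes on the formal series $f$, then its value on $f^\ep$ is $O(e^{-\gamma/\ep})$ on $\mc O_1$.
\end{lemma}

\begin{proof}
Let $N=\lfloor\gamma/\ep\rfloor$, and let $\eta\in\mathbb C$ satisfy $|\eta|\le e\ep$. Then $C_0N|\eta|\le1/2$. Since $n!\le N^{n-1}$ for $1\le n\le N$,
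\[
\sum_{n=1}^N|\eta^nf_n|\le 2C_0^2|\eta| .
\]
Cauchy's estimates give similar bounds for derivatives on $\mc O_1$. Evaluate the expression on $\sum_{n\le N}\eta^nf_n$, with $\eta$ in place of $\ep$. For small $\ep$ the result is holomorphic on $|\eta|\le e\ep$, is bounded independently of $\ep$, and vanishes to order $N+1$ at $\eta=0$. The Schwarz lemma bounds its value at $\eta=\ep$ by $Ce^{-N-1}$.
\end{proof}

We will use Nishida's abstract Cauchy-Kovalevskaya theorem\cite{Nishida} in the following form. Let $(X_s)_{0<s\le1}$ be Banach spaces with $X_s\subset X_{s'}$ and $\|\cdot\|_{s'}\le\|\cdot\|_s$ for $s'<s$. Let $F$ map $\{|\zeta|<r\}\times\{\|U\|_s<r\}$ continuously into $X_{s'}$ for all $s'<s$, and suppose that
\begin{equation}\label{nishida}
\|F(\zeta,U_1)-F(\zeta,U_2)\|_{s'}\le \frac{C\|U_1-U_2\|_s}{s-s'},\qquad \|F(\zeta,0)\|_{s'}\le C .
\end{equation}
Then $dU/d\zeta=F(\zeta,U)$, $U(0)=0$ has a unique solution that is $C^1$ in $X_s$, with $\|U\|_s<r$, for $|\zeta|<a(1-s)$. The number $a>0$ depends only on $C$ and $r$.

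\begin{lemma}\label{lem:CK}
Let $A^j(\zeta,\xi,\vartheta,U)$, $B(\zeta,\xi,\vartheta,U)$, and $R(\zeta,\xi,\vartheta)$ be smooth for real $|\zeta|\le r$, periodic in $\vartheta$, and holomorphic for $|\xi|,|\operatorname{Im}\vartheta|,|U|<2r$. They may depend on $\ep$, subject to $|A^j|,|B|\le C$ and $|R|\le Ce^{-\gamma/\ep}$. Then
\begin{equation}\label{CK}
\pd_\zeta U=A^j\pd_{\xi_j}U+\ep^{-1}(BU+R),\qquad U|_{\zeta=0}=0,
\end{equation}
has a smooth periodic solution for $|\zeta|\le c$, holomorphic for $|\xi|<r/2$ and $|\operatorname{Im}\vartheta|<r$, with $|U|\le re^{-\gamma/(4\ep)}$. It is real if the coefficients are.
\end{lemma}

\begin{proof}
Introduce a complex parameter $\tau$ and replace $R$ by $\tau R$. Let $X_s$ consist of the bounded holomorphic functions on
\[
|\xi|<sr,\qquad|\operatorname{Im}\vartheta|<r,\qquad|\tau|<e^{s\gamma/(2\ep)}
\]
that are periodic in $\vartheta$ and vanish at $\tau=0$. The Schwarz lemma in $\tau$ gives
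\[
\ep^{-1}\|U\|_{s'}\le\ep^{-1}e^{-(s-s')\gamma/(2\ep)}\|U\|_s\le\frac{2\|U\|_s}{\gamma(s-s')} .
\]
Thus multiplication by $\ep^{-1}$ obeys the same bound as $\pd_{\xi_j}$. Also $\|\ep^{-1}\tau R\|_1\le C$. Hence \eqref{nishida} holds uniformly in $\ep$. Take $s=1/2$ and evaluate the solution at $\tau=1$. A second use of the Schwarz lemma gives the stated bound. Smoothness in $\zeta$ follows from the equation, and reality follows from uniqueness.
\end{proof}

\begin{theorem}[Exact realization]\label{thm:exact}
Fix a wave family. Let $(\Psi_0,\Pi_0)$ be an analytic solution of Whitham's equations \eqref{whitham} near a point $x_*=(t_*,\bm x_*)$. Let $(\Psi,\Pi)$ be the formal critical point of $\bar A$ with the same data at $t=t_*$, and let $w=w^\star$. There is a neighborhood $\mc U$ of $x_*$, independent of $\ep$, with the following property. For all small $\ep$, the action $\tilde A$ has a smooth critical point $(\tilde\varphi,S^\ep)$ on $\mc U\times S^1$ such that
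\begin{equation}\label{close}
\big\|\tilde\varphi-(0,\bar\phi^\ep/\ep)-w^\ep\big\|_{C^\ell(\mc U\times S^1)}\le C_\ell\,e^{-c/\ep}\qquad\text{for every }\ell .
\end{equation}
\end{theorem}

\begin{proof}
Put $\varphi^a=(0,\bar\phi^\ep/\ep)+w^\ep$. By Theorem \ref{thm:red}, Proposition \ref{prop:gevrey}, and Lemma \ref{lem:trunc}, the pair $(\varphi^a,S^\ep)$ satisfies $E=O(e^{-\gamma/\ep})$ on a fixed complex neighborhood of $\{x_*\}\times S^1$.

Condition (a) forces $dS_0(x_*)\ne0$. Complete $\zeta=S^\ep-S^\ep(x_*)$ to a coordinate system with real affine functions $\xi_1,\dots,\xi_d$ vanishing at $x_*$. Since $S^\ep=S_0+O(\ep)$, these coordinates are holomorphic on a fixed polydisc, with uniform bounds. Replace $\theta$ by $\vartheta=\theta-S^\ep/\ep$, so that $D_\mu$ becomes $\ep\pd_\mu$. The coefficient of $-\ep^2\pd_\zeta^2\tilde\varphi$ in $E$ is then $\pd_\mu S^\ep\pd_\nu S^\ep L_{V_\mu V_\nu}$. By (a), it is invertible near the values taken by the wave at $x_*$.

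Set $W=(\tilde\varphi,\ep\pd_\zeta\tilde\varphi,\ep\pd_\xi\tilde\varphi)=(W^{0},W^\zeta,W^\xi)$. Solve $E=0$ for $\pd_\zeta W^\zeta$, and adjoin $\pd_\zeta W^0=W^\zeta/\ep$ and $\pd_\zeta W^\xi=\pd_\xi W^\zeta$. This gives a system
\[
\pd_\zeta W=\mathsf A^j(\zeta,\xi,W)\,\pd_{\xi_j}W+\ep^{-1}\mathsf b(\zeta,\xi,W).
\]
Its coefficients are holomorphic and uniformly bounded near those values, and they do not depend on the undifferentiated potentials.

For real $\zeta$ the difference $\theta-\vartheta$ is real. The vector $W^a$ built from $\varphi^a$ is therefore holomorphic for $|\xi|,|\operatorname{Im}\vartheta|<2r$ when $|\zeta|\le r$. If $r$ and $\ep$ are small, $W^a+U$ stays in the domain of the coefficients for $|U|<2r$, and $\ep\pd_\xi W^a$ is bounded. Hence the equation for $U=W-W^a$ has the form \eqref{CK}, with $A^j=\mathsf A^j(W^a+U)$ and
\[
BU=\big(\mathsf A^j(W^a+U)-\mathsf A^j(W^a)\big)\,\ep\pd_{\xi_j}W^a+\mathsf b(W^a+U)-\mathsf b(W^a).
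\]

Lemma \ref{lem:CK} supplies an exponentially small solution. The quantity $W^\xi-\ep\pd_\xi W^0$ is independent of $\zeta$ and vanishes at $\zeta=0$. So $\tilde\varphi=W^0$ solves $E=0$. Derivatives of $U$ in $(\xi,\vartheta)$ are controlled by Cauchy's estimates, and derivatives in $\zeta$ by the equation. These steps, and the return to $(x,\theta)$, cost only powers of $\ep$. Thus \eqref{close} holds for any $c<\gamma/4$.
\end{proof}

\begin{remark}
For each $\vartheta$, the field $\tilde\varphi(x,\vartheta+S^\ep/\ep)$ solves the original Euler-Lagrange equations exactly, on a region of order $1/\ep$ wavelengths across. Its $q$-component is $q^\circ(z_0(x),\vartheta+S_0/\ep+S_1)+O(\ep)$. Neither \eqref{whitham} nor the original equations need have a well-posed initial value problem.
\end{remark}

\section{Variational structure of the reduced equations in the Eulerian frame\label{sec:fluid}}

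We now specialize to fluids. We first recall the field theory of Ref.\,\onlinecite{BR}, then express the wave problem in fluid variables, and finally state the main theorem.

\begin{definition}
Let $\mc L(\bm u,\rho,\bm n)$ be analytic for $\rho>0$, and evaluate it at $\bm n=\ep\nabla\rho$. Put $\bm p=\mc L_{\bm u}$ and $\mc B=\mc L_\rho-\ep\nabla\cdot\mc L_{\bm n}$. The \emph{LBEP equations} are
\begin{equation}\label{LBEP}
\pd_t\rho+\nabla\cdot(\rho\bm u)=0,\qquad(\pd_t+\mathfrak L_{\bm u})\frac{\bm p\cdot d\bm x}{\rho}=d\mc B,
\end{equation}
where $\mathfrak L_{\bm u}$ is the Lie derivative.
\end{definition}

Following Burby and Ruiz, introduce the back-to-labels map $\bm h$, a multiplier $\chi$, and
\begin{equation}\label{fluidL}
L=\mc L(\bm u,\rho,\ep\nabla\rho)+\rho(\pd_t\chi+\bm u\cdot\nabla\chi),\qquad \bm u=-\pd_t\bm h\cdot(\nabla\bm h)^{-1}.
\end{equation}
This is a field theory with $q=\rho$ and potentials $\phi=(\bm h,\chi)$. Its extended action is the Burby-Ruiz action with the auxiliary momentum eliminated.

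Define $\bm\nu$ by $\bm\nu\cdot d\bm h=\bm p\cdot d\bm x/\rho+d\chi$. Varying $\chi$ gives the continuity equation. Varying $\rho$ and $\bm h$ then gives
\begin{equation}\label{advect}
(\pd_t+\bm u\cdot\nabla)\chi=-\mc B,\qquad(\pd_t+\bm u\cdot\nabla)\bm\nu=0 .
\end{equation}
Applying $\pd_t+\mathfrak L_{\bm u}$ to the definition of $\bm\nu$ yields \eqref{LBEP}. Only the rules of differentiation were used, so the same implications hold for the extended equations, whether exact or formal.

Here $\Psi=(S,\bar{\bm h},\bar\chi)$. In place of $\Pi$ we use the equivalent variables
\begin{equation}
\mc I=-\Pi_S,\qquad\bar\rho=\Pi_\chi,\qquad\bar p_j=-\Pi\cdot\pd_j\Psi .
\end{equation}
In place of $\Omega=\pd_t\Psi$ we use
\[
\bar{\bm v}=-\pd_t\bar{\bm h}\cdot(\nabla\bar{\bm h})^{-1},\qquad\sigma=\pd_tS+\bar{\bm v}\cdot\nabla S,\qquad\mu=\pd_t\bar\chi+\bar{\bm v}\cdot\nabla\bar\chi .
\]
Then $\Pi\cdot\Omega=\bar{\bm p}\cdot\bar{\bm v}+\bar\rho\mu-\mc I\sigma$.

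\begin{lemma}\label{lem:cell}
Define the zero-mean function $\bm a$ by $\hat{\bm h}'=\bm a\cdot\nabla\bar{\bm h}$, and let $J=1+\bm k\cdot\bm a$. Every wave has $J>0$, and (a) implies $\sigma\ne0$. Where $\sigma\ne0$, the critical points of $\mc R_z$ correspond one-to-one with those of
\begin{equation}
\mc R^\flat(\bar{\bm v},\sigma,\bm a)=\av{\mc L\big(\bar{\bm v}-\sigma\bm a/J,\ \bar\rho J,\ \bar\rho J'\bm k\big)}-\bar{\bm p}\cdot\bar{\bm v}+\mc I\sigma .
\end{equation}
Corresponding points have the same critical value and the same nullity.
\end{lemma}

\begin{proof}
The label gradient is $(\mathbb I+\bm k\otimes\bm a)\cdot\nabla\bar{\bm h}$. It is invertible and $\av J=1$, so $J>0$. Write $\hat\chi'=\bm a\cdot\nabla\bar\chi+\psi$. Substitution in \eqref{fluidL} gives
\begin{equation}\label{cell}
\bm u=\bar{\bm v}-\frac{\sigma\bm a}{J},\qquad \omega+\bm k\cdot\bm u=\frac\sigma J,\qquad L=\mc L(\bm u,\rho,\rho'\bm k)+\rho\Big(\mu+\frac{\sigma\psi}J\Big).
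\end{equation}
The matrix $\mathsf M$ is congruent to the Hessian of $L$ in $(\rho',\bm a,\psi)$, which is singular if $\sigma=0$.

If $\sigma\ne0$, we may trade $(\mu,\psi)$ for the unconstrained function $\lambda=\mu+\sigma\psi/J$, since $\mu=\av{J\lambda}$. Then
\[
\mc R_z=\av{\mc L(\bm u,\rho,\rho'\bm k)+(\rho-\bar\rho J)\lambda}-\bar{\bm p}\cdot\bar{\bm v}+\mc I\sigma .
\]
Varying $\lambda$ imposes $\rho=\bar\rho J$, and varying $\rho$ determines $\lambda$. The same elimination applies to the linearized equations.
\end{proof}

\begin{theorem}[Both steps are variational]\label{thm:main}
Let $\mc L$ be analytic, and fix a wave family of \eqref{fluidL}. One exists through every nondegenerate wave.

(i) The formal critical points of the Burby-Ruiz action with profile in the slice and leading term in the family correspond one-to-one with the formal critical points of
\begin{equation}\label{fluidA}
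\bar A=\int\Big(\bar{\bm p}\cdot\bar{\bm v}+\bar\rho(\pd_t\bar\chi+\bar{\bm v}\cdot\nabla\bar\chi)-\mc I(\pd_tS+\bar{\bm v}\cdot\nabla S)-\sum_{n\ge0}\ep^n\bar{\mc H}_n\Big)dx .
\end{equation}
Each $\bar{\mc H}_n$ is a function of the slow fields and finitely many of their derivatives. The leading term is the critical value of $-\mc R^\flat$, and locally it depends only on $(\bar{\bm p},\bar\rho,\mc I,\nabla S)$.

(ii) Near each point of its domain, every analytic critical point of the leading-order action is the leading term of a formal critical point of \eqref{fluidA} that obeys \eqref{gevrey}.

(iii) On a neighborhood $\mc U$ of that point, independent of $\ep$, the truncated series lies within $O(e^{-c/\ep})$ of an exact critical point of the Burby-Ruiz action, in the sense of \eqref{close}. In particular, $(\tilde\rho,\tilde{\bm u})(x,\vartheta+S^\ep/\ep)$ solves the LBEP equations on $\mc U$ for each $\vartheta\in S^1$.
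\end{theorem}

\begin{proof}
The family is provided by Lemma \ref{lem:inv}. Part (i) is Theorem \ref{thm:red} in the variables above, together with Lemma \ref{lem:cell}. Part (ii) is Proposition \ref{prop:gevrey}. Part (iii) is Theorem \ref{thm:exact} and the derivation of \eqref{LBEP} from \eqref{fluidL}.
\end{proof}

\begin{remark}
The action \eqref{fluidA} has the form found in Theorem 5 of Ref.\,\onlinecite{BR} for weak sound waves at leading order. That form therefore persists at finite amplitude and at every order. The variable $\bar\rho=\av{\tilde\rho}$ is exactly the Eulerian mean density.
\end{remark}

\section{Collapsing the loop of circulation invariants\label{sec:circ}}

Corollary 1 of Ref.\,\onlinecite{BR} attaches to a closed curve $C$ of labels the conserved circulations
\begin{equation}
\Gamma(\vartheta)=\oint_{\bm h_\vartheta^{-1}(C)}\frac{\bm p_\vartheta}{\rho_\vartheta}\cdot d\bm x,\qquad\vartheta\in S^1,
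\end{equation}
where the subscript means evaluation at $\theta=\vartheta+S^\ep/\ep$. For general solutions of the extended system these numbers are unrelated. We show here that on the slow manifold their mean determines all of them.

\begin{theorem}\label{thm:circ}
Consider the exact solutions of Theorem \ref{thm:main} near a point $x_*$. After $\mc U$ is shrunk, each $\bm h_\vartheta(t,\cdot)$ is a diffeomorphism onto a set containing a fixed neighborhood $\mc V$ of $\bar{\bm h}_0(x_*)$. For each smooth closed curve $C\subset\mc V$, uniformly in $\vartheta$,
\begin{equation}
\Gamma(\vartheta)=\av\Gamma+O(e^{-c/\ep}),\qquad
\av\Gamma=\oint_{\bar{\bm h}_0^{-1}(C)}\frac{\bar{\bm p}_0-\mc I_0\nabla S_0}{\bar\rho_0}\cdot d\bm x+O(\ep).
\end{equation}
\end{theorem}

\begin{proof}
Take $\mc U$ to be the product of a short interval and a small ball. There $\nabla\bm h_\vartheta$ is uniformly close to $(\mathbb I+\bm k\otimes\bm a(\theta))\cdot\nabla\bar{\bm h}_0$, with the slow fields frozen at $x_*$. Convex combinations of these matrices have the same form with $J\ge\min_\theta J>0$, so they are uniformly invertible. Hence $\bm h_\vartheta(t,\cdot)$ is an injective local diffeomorphism. It converges uniformly to $\bar{\bm h}_0$, so its image contains a fixed $\mc V$ by a degree argument.

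Now consider the formal solution. Since $\bar{\bm h}_0(t,\cdot)$ is invertible, we may write $\tilde{\bm\nu}=\bm N(t,\tilde{\bm h},\theta)$ for a unique formal series $\bm N=\sum\ep^n\bm N_n$. The extension of \eqref{advect} reads
\[
\ep\,\pd_t\bm N+(\pd_tS+\tilde{\bm u}\cdot\nabla S)\,\pd_\theta\bm N=0 .
\]
By \eqref{cell}, the coefficient of $\pd_\theta\bm N$ has the leading term $\sigma/J\ne0$. So $\pd_\theta\bm N_0=0$. Suppose that $\bm N_0,\dots,\bm N_n$ do not depend on $\theta$, and that $\bm N_0,\dots,\bm N_{n-1}$ do not depend on $t$. At order $n+1$ we find
\[
J\,\pd_t\bm N_n+\sigma\,\pd_\theta\bm N_{n+1}=0 .
\]
Averaging gives $\pd_t\bm N_n=0$, and then $\pd_\theta\bm N_{n+1}=0$. By induction, $\tilde{\bm\nu}=\bm N(\tilde{\bm h})$. Therefore the local expression
\[
\bm f=\pd_\theta\tilde{\bm\nu}-\hat{\bm h}'\cdot(\nabla\bar{\bm h}+\bm D\hat{\bm h})^{-1}\cdot\bm D\tilde{\bm\nu},\qquad \bm D=(D_1,\dots,D_d),
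\]
vanishes formally. Lemma \ref{lem:trunc} and \eqref{close} give $\bm f=O(e^{-c/\ep})$ on the exact solution.

On that solution, $\bm f_\vartheta\circ\bm h_\vartheta^{-1}=\pd_\vartheta(\bm\nu_\vartheta\circ\bm h_\vartheta^{-1})$ by the chain rule, and $\Gamma=\oint_C(\bm\nu_\vartheta\circ\bm h_\vartheta^{-1})\cdot d\bm x_0$. This proves the first estimate. For the second, note that $\Pi_{\bm h}=-\av{\tilde\rho\tilde{\bm\nu}}=-\bar\rho_0\bm N_0(\bar{\bm h}_0)+O(\ep)$. By the definition of $\bar{\bm p}$,
\[
\bm N_0\cdot d\bar{\bm h}_0=\bar\rho_0^{-1}(\bar{\bm p}_0-\mc I_0\nabla S_0)\cdot d\bm x+d\bar\chi_0 .\qedhere
\]
\end{proof}

\begin{remark}
The leading-order mean invariant is the familiar circulation corrected by pseudomomentum.\cite{GH,BR} The new statement is that the rest of the loop carries no further information, to any order in $\ep$.
\end{remark}

\section{Example: finite-amplitude waves in capillary fluids\label{sec:EK}}

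The equations \eqref{EK} are the LBEP equations for $\mc L=\frac12\rho|\bm u|^2-e(\rho)-\frac12\kappa(\rho)|\bm n|^2$. We assume that $e$ and $\kappa>0$ are analytic on $(0,\infty)$. In the first part of this section we verify nondegeneracy without assuming small amplitude. In the second we replace the local solutions of Theorem \ref{thm:main} with solutions of the initial value problem on a torus.

\subsection{Periodic waves and their nondegeneracy}

Fix a mass flux $j\ne0$ and set $F(\rho)=e_\rho+j^2/(2\rho^2)$. If $F_\rho(\rho_*)<0$, then $\rho_*$ is a center of
\begin{equation}\label{profile}
\kappa\rho_{\xi\xi}+\tfrac12\kappa_\rho\rho_\xi^2=F(\rho)-F(\rho_*).
\end{equation}
Consider the solution with $\rho(0)=\rho_*+\delta$ and $\rho_\xi(0)=0$. Let $(0,\delta_{\max})$ be the largest interval of $\delta$ on which it is periodic and nonconstant. Denote its least period by $2\pi/|\bm k|$, and put $\theta=|\bm k|\xi$. The profile is even in $\theta$ and decreasing on $(0,\pi)$. Both the profile and $|\bm k|$ are analytic in $\delta$.

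\begin{proposition}\label{prop:EK}
For any mean velocity $\bar{\bm v}$ and any direction of $\bm k$, this profile defines a wave. The wave is nondegenerate for all small $\delta$, and for all $\delta\in(0,\delta_{\max})$ outside a discrete set.
\end{proposition}

\begin{proof}
Let $\bm a_\perp$ be the part of $\bm a$ orthogonal to $\bm k$. Put $\rho=\bar\rho J$ and $M=\av{(\rho-\bar\rho)^2/\rho}$. Then
\[
\mc R^\flat=\tfrac12\bar\rho|\bar{\bm v}|^2-\bar{\bm p}\cdot\bar{\bm v}+\tfrac12\bar\rho\sigma^2\av{\frac{|\bm a_\perp|^2}J}+\frac{\sigma^2M}{2|\bm k|^2}+\mc I\sigma-\av{e+\tfrac12\kappa|\bm k|^2\rho'^2}.
\]
For $\mc I\ne0$, this functional is nondegenerately stationary in $(\bar{\bm v},\bm a_\perp,\sigma)$ at $(\bar{\bm p}/\bar\rho,\,0,\,-\mc I|\bm k|^2/M)$. Eliminating these variables leaves $-|\bar{\bm p}|^2/(2\bar\rho)-\mc E$, where
\begin{equation}
\mc E(\rho)=\av{e+\tfrac12\kappa|\bm k|^2\rho'^2}+\frac{\mc I^2|\bm k|^2}{2M},\qquad\av\rho=\bar\rho .
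\end{equation}
With $\mc I=jM/(\bar\rho|\bm k|)$, Eq.\,\eqref{profile} says that $\rho$ is a critical point of $\mc E$. So we have a wave, with $\sigma=-j|\bm k|/\bar\rho\ne0$.

To check (a), use \eqref{cell}. The Hessian of $L$ has the decoupled entry $-\kappa|\bm k|^2$ in $\rho'$. Its $(\bm a,\psi)$ block is a bordered matrix with zero corner and border $-\rho\sigma\bm k/J^2$. On $\bm k^\perp$ that block is $\rho\sigma^2/J^2$ times the identity. Hence the Hessian is invertible.

To check (b), note that $\av{\rho'\sin\theta}<0$. We must therefore show that the second variation
\[
\av{|\bm k|^2\big(\kappa f'^2+2\kappa_\rho\rho'ff'+\tfrac12\kappa_{\rho\rho}\rho'^2f^2\big)+F_\rho f^2}+\frac{j^2}{\bar\rho^2M}\av{\Big(1-\frac{\bar\rho^2}{\rho^2}\Big)f}^2
\]
of $\mc E$ is nondegenerate on $\{f\in H^1:\av f=\av{f\sin\theta}=0\}$. As $\delta\to0$ we have $\rho=\rho_*+\delta\cos\theta+O(\delta^2)$, $M\sim\delta^2/(2\rho_*)$, and $\kappa|\bm k|^2\to-F_\rho(\rho_*)$. The form thus converges in norm to
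\[
|F_\rho(\rho_*)|\av{f'^2-f^2}+8j^2\rho_*^{-3}\av{f\cos\theta}^2,
\]
which is coercive on that space. For every $\delta$ the form is a compact perturbation of a coercive form, and it is analytic in $\delta$. By the analytic Fredholm theorem, it degenerates only on a discrete set.
\end{proof}

These waves are fixed by the reflection $\mc T(\rho,\hat\phi)(\theta)=(\rho(-\theta),-\hat\phi(-\theta))$. Since $\mc L$ is even in $\bm n$,
\begin{equation}\label{parity}
\Lambda(P,\mc Tw,-\mc T\dot w)=\Lambda(P,w,\dot w).
\end{equation}
We call a wave family \emph{even} if $g=(\sin\theta,0)$ and $\mc Tw^\circ=w^\circ$. By \eqref{parity} and local uniqueness in Lemma \ref{lem:inv}, each nondegenerate wave of Proposition \ref{prop:EK} lies in an even family.

\subsection{The initial value problem}

We need one stability estimate. It is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:stab}
Let $s>d/2+4$ be an even integer, and consider \eqref{EK} with $\ep=1$ on a cubic torus of side at least $1$. Let $(\rho^a,\bm u^a)$ be smooth for $0\le t\le T_*$, with $\rho^a>0$. Suppose that $1/\rho^a$ and all derivatives of $(\rho^a,\bm u^a)$ of orders $0$ to $s+3$ are bounded by $M_0$, and that the residual has norm at most $\mathsf r$ in $H^{s+1}\times H^s$. There is a constant $C_1$, depending only on $M_0,s,d,e,\kappa$, with the following property. If $C_1\mathsf re^{C_1T_*}\le1$, then \eqref{EK} has a unique solution in $L^\infty(0,T_*;H^{s+1}\times H^s)$ with the same initial data. Its distance from $(\rho^a,\bm u^a)$ in $H^{s+1}\times H^s$ is at most $C_1\mathsf re^{C_1t}$.
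\end{lemma}

\begin{theorem}[Validity for capillary fluids]\label{thm:EK}
Fix an even wave family, a cubic torus $Q$ of any dimension $d$, and an even integer $s>d/2+4$. Let $z_{\rm in}=(\nabla\Psi_{\rm in},\Pi_{\rm in}):Q\to Z$ be analytic, with $S_{\rm in}:Q\to S^1$. Let $(\Psi,\Pi)$ be the formal critical point of \eqref{fluidA} with these data. Let $(\rho^a,\bm u^a)$ be the density and velocity of its truncation, evaluated at $\theta=S^\ep/\ep$.

There is a $T>0$ such that, for all large integers $1/\ep$, the solution of \eqref{EK} with initial data $(\rho^a,\bm u^a)|_{t=0}$ exists on $[0,T]$ and satisfies
\begin{equation}\label{EKexp}
\|\rho-\rho^a\|_{H^{s+1}}+\|\bm u-\bm u^a\|_{H^s}\le Ce^{-c/\ep}.
\end{equation}
Moreover, the solution $(\Psi_0,\Pi_0)$ of Whitham's equations describes it pointwise, with no phase correction:
\begin{equation}\label{EKlead}
\sup_{[0,T]\times Q}\big|(\rho,\bm u)-(\rho^\circ,\bm u^\circ)(z_0,S_0/\ep)\big|\le C\ep .
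\end{equation}
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:gevrey} with $\Sigma=Q$. The function $S^\ep-S_{\rm in}$ is periodic, so $S^\ep/\ep$ is well defined modulo $2\pi$. The formal solution satisfies the extension of \eqref{EK}. After multiplication by $\ep$, the left-hand sides of that extension are local expressions, so Lemma \ref{lem:trunc} applies to them.

Pass to the variables $x/\ep$, in which \eqref{EK} has $\ep=1$. By Cauchy's estimates, $M_0$ is independent of $\ep$ and $\mathsf r\le C\ep^{-d/2}e^{-\gamma/\ep}$. Choose $T\le\gamma/(2C_1)$ so small that these bounds hold on $[0,T]\times Q$. Lemma \ref{lem:stab} applies with $T_*=T/\ep$. Returning to the slow variables costs a power of $\ep$, and \eqref{EKexp} follows.

By \eqref{parity}, the map $(z,\Omega,w)(\ep)\mapsto(z,\Omega,\mc Tw)(-\ep)$ preserves the system \eqref{system}. It also preserves the leading term. Uniqueness shows that $\Omega$ is even in $\ep$, and so $S_1=0$. (Maltsev\cite{Maltsev} observed the same parity for the Klein-Gordon equation.) From \eqref{gevrey} we get $S^\ep/\ep=S_0/\ep+O(\ep)$. Together with $(z^\ep,y^\ep)=(z_0,y^\circ(z_0))+O(\ep)$, this proves \eqref{EKlead}.
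\end{proof}

\section{Discussion\label{sec:disc}}

We have strengthened the theorem of Burby and Ruiz in three ways. (i) The variational structure of the Eulerian extension passes to the reduced equations, to all orders and at finite amplitude. (ii) The reduced action describes exact critical points of the extended action, with exponentially small error. For capillary fluids it describes solutions of the initial value problem, with no restriction on the vorticity. (iii) On these solutions the loop of circulation invariants reduces to its mean.

The hypotheses limit the results in several respects. The Lagrangian and the modulation must be analytic, and there is a single phase. The time of validity is of order one on the slow scale, but it may be shorter than the lifespan of the solution of Whitham's equations. For a general Lagrangian the exact solutions are local in space. In Theorem \ref{thm:EK} the initial data are prepared to exponential accuracy, and we make no claim about other nearby data. Finally, condition (a) requires dispersion. It fails for the isothermal example of Ref.\,\onlinecite{BR}, whose small-amplitude waves belong to weakly nonlinear geometric optics.\cite{Gues}

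Two features of the argument account for its generality. The factorial bounds come from a single application of the implicit function theorem, which uses nothing about the wave beyond Definition \ref{def:wave}. The correction is computed across the wave fronts, where the equations are noncharacteristic, so no energy estimate is needed for Theorem \ref{thm:exact}. The validity theorems of Refs.\,\onlinecite{Gerard,DS,BKS,BKZ,HLS,Lebeau} each rely on the structure of a particular equation. In return, Ref.\,\onlinecite{BKZ} reaches Sobolev data and the whole smooth lifespan of the modulation for the defocusing Schr\"odinger equation. Obtaining a comparable result for stable anharmonic waves is a natural next problem.

\appendix
\section{Proof of the stability estimate\label{app}}

We use the complex velocity and the weighted energies of Benzoni-Gavage, Danchin, and Descombes,\cite{BDD} who work on $\mathbb R^d$. We give the argument because we need constants that are independent of the size of the torus. The Sobolev and product inequalities used below have this property for sides at least $1$. The notation is local to this appendix.

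\begin{proof}[Proof of Lemma \ref{lem:stab}]
Let $l(\rho)$ satisfy $l_\rho=\sqrt{\kappa/\rho}$. Put $a=\sqrt{\rho\kappa}$, $w=\nabla l=a\nabla\rho/\rho$, and $z=u+iw$. Then \eqref{EK} becomes
\[
\pd_tl+u\cdot\nabla l+a\dv u=0,\qquad\pd_tu+u\cdot\nabla u+\nabla\big(e_\rho-\tfrac12|w|^2-a\Delta l\big)=0 .
\]
With $((\nabla z)\cdot w)_j=w_k\pd_jz_k$, these equations imply
\[
\pd_tz+u\cdot\nabla z+i(\nabla z)\cdot w+i\nabla(a\dv z)+\nabla e_\rho=0 .
\]
Let $\eta=l-l^a$, $v=u-u^a$, $Z=v+i\nabla\eta$, and $N=\|\eta\|_{H^{s+1}}+\|v\|_{H^s}$.

\emph{Regularization.} Add $\mu\Delta^2\eta$ and $\mu\Delta^2v$, with $0<\mu\le1$, to the left-hand sides of the equations for $\eta$ and $v$. The system is now semilinear parabolic. It has a smooth solution with zero data, which continues as long as $N$ stays below a small constant $N_0$ that keeps $\rho$ in a compact subset of $(0,\infty)$. We work in that range.

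Write $\mathsf D=\pd_t+u\cdot\nabla+\mu\Delta^2$, and let $\simeq$ denote equality up to terms of $L^2$ norm at most $C(N+\mathsf r)$. Subtracting the equations for $z$ and $z^a$ gives
\begin{equation}\label{Zeq}
\mathsf DZ+i(\nabla Z)\cdot w+i\nabla(a\dv Z)=f .
\end{equation}
Up to the residual,
\[
-f=v\cdot\nabla z^a+i(\nabla z^a)\cdot\nabla\eta+i\nabla\big((a-a^a)\dv z^a\big)+\nabla(e_\rho-e_\rho^a),
\]
so $\|f\|_{H^s}\le C(N+\mathsf r)$.

\emph{Highest derivatives.} Write $s=2n$ and split $\Delta^nZ=G+H$, where $G=\nabla\dv\Delta^{n-1}Z$. Then $\dv H=0$. The operator $\Delta^n-\nabla\dv\Delta^{n-1}$ annihilates gradients, so applying it to the equation for $v$ gives $\mathsf DH\simeq0$.

Now apply $\Delta^n$ to \eqref{Zeq}. The Leibniz rule and the Sobolev product law give
\begin{gather*}
\Delta^n(u\cdot\nabla Z)\simeq u\cdot\nabla(G+H),\qquad\Delta^n\big((\nabla Z)\cdot w\big)\simeq\nabla\big(w\cdot(G+H)\big),\\
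\Delta^n\nabla(a\dv Z)\simeq\nabla(a\dv G+s\nabla a\cdot G).
\end{gather*}
In the last formula the omitted terms are products $\pd^\alpha a\,\pd^\beta Z$ with $2\le|\alpha|\le s+1$ and $|\alpha|+|\beta|=s+2$. They are controlled because $a-a^a\in H^{s+1}$.

Define $\Phi(\rho)=\rho a^s$, and let $\Theta(\rho)$ be a primitive of $a^s$. Then $a\nabla\Phi/\Phi=w+s\nabla a$ and $a\nabla\Theta/\Phi=w$. Therefore
\begin{equation}\label{Geq}
\mathsf DG+i\nabla\Big(\frac a\Phi\dv(\Phi G+\Theta H)\Big)\simeq0,\qquad\mathsf DH\simeq0 .
\end{equation}

\emph{Energy.} The quantity
\[
\mc N=\int\Big(\Phi^{-1}|\Phi G+\Theta H|^2+|H|^2+\eta^2+|v|^2\Big)d\bm x
\]
is equivalent to $N^2$. The dispersive term of \eqref{Geq} contributes
\[
2\operatorname{Re}\int i\,a\,\Phi^{-1}|\dv(\Phi G+\Theta H)|^2d\bm x=0
\]
to $d\mc N/dt$. The first two terms of $\mc N$ form a positive definite Hermitian form in $\mathbf Y=(G,H)$. Its coefficients are bounded, as are their time derivatives and their first two space derivatives. Transport and differentiation of the coefficients therefore contribute at most $CN^2$. After two integrations by parts, the regularizing terms contribute at most
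\[
\mu\big(-c\|\Delta\mathbf Y\|_{L^2}^2+C\|\mathbf Y\|_{H^1}\|\Delta\mathbf Y\|_{L^2}\big)\le CN^2 .
\]
Finally, $\pd_t\eta\simeq0$ and $\pd_tv\simeq0$. Hence $d\mc N/dt\le C(\mc N+\mathsf r^2)$, uniformly in $\mu$.

\emph{Conclusion.} Gronwall's inequality gives $N\le C\mathsf re^{Ct}$. If $C_1$ is large, this keeps $N<N_0$ on $[0,T_*]$. Letting $\mu\to0$ along a subsequence, by the Arzel\`a-Ascoli theorem, gives a classical solution with the same bound.

For uniqueness, take a second solution as the reference state. Equation \eqref{Zeq} with $\mu=0$ shows that $\pd_tZ+u\cdot\nabla Z+i\nabla\big(a\rho^{-1}\dv(\rho Z)\big)$ has $L^2$ norm at most $C(\|Z\|_{L^2}+\|\eta\|_{L^2})$. After one integration by parts in the equation for $\eta$, Gronwall's inequality applies to $\int(\rho|Z|^2+\eta^2)\,d\bm x$.
\end{proof}

\end{document}
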